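\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathscr{R}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Finite groups with a small Engel sink]{On the order of a finite group\\ with a small Engel sink: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The right Engel sink of an element $g$ of a finite group $G$ consists of the
values that occur infinitely often in one of the sequences
$[g,x],[[g,x],x],\dots$, where $x\in G$. The left Engel sink is obtained in the
same way from the sequences $[x,g],[[x,g],g],\dots$. Khukhro and Shumyatsky
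showed that when $G=[G,g]$, the size of either sink bounds $|G|$. We give a
short proof of both bounds, for arbitrary automorphisms. The main new point is
that $a\mapsto[a^{-1},g]$ embeds the left sink of $g^{-1}$ in the right sink
of~$g$. Thus only left sinks have to be treated, and for them a single induction
suffices.
\end{abstract}

\maketitle

\section{Introduction}

Write $[a,b]=a^{-1}b^{-1}ab$ and $a^b=b^{-1}ab$, and define Engel commutators by
$[a,{}_1b]=[a,b]$ and $[a,{}_{n+1}b]=[[a,{}_nb],b]$. Let $g$ be an element of a
group~$H$. A subset of $H$ is a \emph{right Engel sink} of $g$ if, for each
$x\in H$, it contains $[g,{}_nx]$ for all but finitely many~$n$. Replacing
$[g,{}_nx]$ by $[x,{}_ng]$ gives the notion of a \emph{left Engel sink}. When $H$
is finite there is a smallest sink of each kind, denoted by $\RR(g)$ and
$\LL(g)$, respectively. The sinks of an automorphism $\varphi$ of a finite group
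$G$ are taken in the semidirect product $G\langle\varphi\rangle$.

Guralnick and Tracey \cite[Theorems~1.4 and~1.7]{gur-tra} showed that a finite
group $G=[G,\varphi]$ is generated by $\LL(\varphi)$, and that $|\LL(\varphi)|$
bounds $|G|$ if $\varphi$ has order~2. Khukhro and Shumyatsky recently obtained
such a bound for automorphisms of any order and for both sinks. Our purpose is
to give a short proof of their two theorems.

\begin{theorem}[{\cite[Theorem~1.1]{khu-shu26}}]\label{t-right}
Let $G$ be a finite group with an automorphism $\varphi$ satisfying
$[G,\varphi]=G$. If $|\RR(\varphi)|\leqslant m$, then $|G|$ is bounded by a
function of $m$ alone.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{khu-shu26}}]\label{t-left}
Let $G$ be a finite group with an automorphism $\varphi$ satisfying
$[G,\varphi]=G$. If $|\LL(\varphi)|\leqslant m$, then $|G|$ is bounded by a
function of $m$ alone.
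\end{theorem}

In \cite{khu-shu26} these theorems have separate proofs. The proof for the right
sink is the longer one. It goes through the families of simple groups, using
cyclic Sylow subgroups, regular unipotent elements and Zsigmondy primes, and
then passes to general groups by an induction with several cases. We replace all
of this by the following elementary fact, which makes Theorem~\ref{t-right} an
immediate consequence of Theorem~\ref{t-left}.

\begin{theorem}\label{t-inj}
For any element $g$ of a finite group $H$, the map $a\mapsto[a^{-1},g]$ is an
injection from $\LL(g^{-1})$ into $\RR(g)$. In particular,
$|\LL(g^{-1})|\leqslant|\RR(g)|$.
\end{theorem}

The case $\RR(g)=\{1\}$ is Heineken's observation \cite{hei} that the inverse of
a right Engel element is left Engel, and our proof starts from his commutator
identity. For metabelian groups the inclusion $\LL(g^{-1})\subseteq\RR(g)$ was
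proved in \cite{khu-shu19}. For finite groups in general, an unspecified bound
for the left sink in terms of the right sink is deduced in
\cite[Corollary~1.6]{khu-shu26} from Theorem~\ref{t-right}; here the deduction
runs in the opposite direction. The proof of Theorem~\ref{t-inj} also shows that
in an arbitrary group the inverse of an element with a finite right sink has a
finite left sink (Remark~\ref{r-inf}), a point left open in the introduction
of~\cite{khu-shu21}.

Our proof of Theorem~\ref{t-left} builds on two earlier arguments. The faithful
action of a centralizer on the sink, the induction on the size of the sink
through a minimal normal subgroup of $G/Z(G)$, and the final use of Schur's
theorem all occur in the treatment of involutions in \cite[\S\,3]{gur-tra}. From
\cite[Lemma~5.1]{khu-shu26} we take the use of Hartley's theorem, the idea of
bounding an abelian factor by its fixed points and its sink, and the use of a
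fixed point to make the sink shrink in a quotient. That lemma assumes $Z(G)=1$.
We work with the centralizer of $\varphi$ in $\Aut G$ instead of $C_G(\varphi)$,
and so need no assumption on the centre. This removes the remaining steps of the
proof in \cite{khu-shu26}: the passage to the hypercentre, the
Kurdachenko--Subbotin theorem, and the analysis of nilpotent groups.

Corollaries~1.3, 1.5 and~1.6 of \cite{khu-shu26} follow as well.

\begin{corollary}\label{c-all}
Let $\varphi$ be any automorphism of a finite group $G$, and let $m$ be the
smaller of $|\RR(\varphi)|$ and $|\LL(\varphi)|$. Then
$|\langle\LL(\varphi)\rangle|$ is bounded by a function of $m$, and so is
$|[G,\varphi]|$ if $(|G|,|\varphi|)=1$.
\end{corollary}

We quote three results, stated in \S\,\ref{s-prel}: the Guralnick--Tracey
generation theorem, Hartley's theorem on centralizers, and Schur's theorem. All
three are already used in \cite{khu-shu26}, the first two for the left sink. Our
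proof still depends on the classification of finite simple groups, which enters
once, through Hartley's theorem. We neither use nor reprove the intermediate
result \cite[Theorem~1.2]{khu-shu26}, a refinement for simple groups in which
only the commutators $[\varphi,{}_nx]$ with $x\in G$ are counted. In
\S\,\ref{s-right} we prove Theorem~\ref{t-inj} and reduce Theorem~\ref{t-right}
to Theorem~\ref{t-left}, which is proved in \S\,\ref{s-left}.

\section{Preliminaries}\label{s-prel}

Groups are finite except in Remark~\ref{r-inf}. A quantity is called
\emph{$m$-bounded} if it has an upper bound depending only on~$m$. An
automorphism keeps its name when it acts on an invariant subgroup or quotient.

\subsection*{\bf Left Engel sinks.}
For $\varphi\in\Aut G$ consider the map
\[
T\colon G\to G,\qquad T(u)=[u,\varphi]=u^{-1}u^{\varphi}.
\]
Call $u$ \emph{periodic} if $T^n(u)=u$ for some $n\geqslant1$. All commutators of
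$G\langle\varphi\rangle$ lie in $G$, and every sequence $u,T(u),T^2(u),\dots$
ends in a cycle. Hence $\LL(\varphi)$ is the set of periodic elements, and it
equals $T^n(G)$ for all large~$n$. We write $\LL_G(\varphi)$ when the group has
to be specified. The left sink of a group element is that of the inner
automorphism it induces.

\begin{lemma}\label{l-basic}
Let $\varphi\in\Aut G$ and $L=\LL_G(\varphi)$.
\begin{itemize}
\item[\rm (a)] The set $L$ contains $1$. It is permuted by $T$, and by every
automorphism of $G$ that commutes with $\varphi$.
\item[\rm (b)] If $K$ is a $\varphi$-invariant subgroup, then
$\LL_K(\varphi)=K\cap L$. If $K$ is also normal, then $\LL_{G/K}(\varphi)$ is the
image of $L$ in $G/K$.
\item[\rm (c)] If $C_G(\varphi)=1$, then $L=G$.
\item[\rm (d)] If $G$ is abelian and $[G,\varphi]=G$, then $L=G$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the two descriptions of $L$ above, since an
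automorphism commuting with $\varphi$ commutes with~$T$. In (c) the map $T$ is
injective, because $T(u)=T(v)$ means that $vu^{-1}\in C_G(\varphi)$. In (d) it is
an endomorphism with image $[G,\varphi]=G$. In both cases $T$ is a permutation of
$G$, so every element is periodic.
\end{proof}

\subsection*{\bf Quoted results.}
The first theorem is proved in \cite{gur-tra} by subnormality arguments, without
the classification.

\begin{theorem}[{Guralnick--Tracey \cite[Theorem~1.4]{gur-tra}}]\label{t-gt}
If $\varphi\in\Aut G$ and $[G,\varphi]=G$, then for each $n\geqslant 1$ the set
$\{[x,{}_n\varphi]\mid x\in G\}$ generates~$G$. In particular,
$G=\langle\LL(\varphi)\rangle$.
\end{theorem}

\begin{theorem}[{Hartley \cite[Theorem~A]{har}}]\label{t-har}
If a group $H$ has an element $x$ of order $n$ with $|C_H(x)|\leqslant k$, then
$H$ has a soluble normal subgroup whose index is bounded by a function of $n$
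and~$k$.
\end{theorem}

\begin{theorem}[{Schur; see \cite[Theorem~4.12]{rob}}]\label{t-schur}
The order of the derived subgroup $G'$ is bounded by a function of $|G/Z(G)|$.
\end{theorem}

\section{Right sink}\label{s-right}

\begin{proof}[Proof of Theorem~\ref{t-inj}]
Put $h=g^{-1}$ and $L=\LL(h)$. For every $u\in H$ we have $[u,h]=g^uh$, and hence
$[ug,h]=[u,h]^g$. Since $g^u=[u,h]g$, it follows that $[g^u,h]=[u,{}_2h]^g$.
Taking further commutators with $h$ gives Heineken's identity
\begin{equation}\label{e-hei}
[g,{}_n\,uhu^{-1}]^u=[g^u,{}_nh]=[u,{}_{n+1}h]^g\qquad(n\geqslant1).
\end{equation}

Let $a\in L$. As $a$ is periodic, there are infinitely many $n$ for which
$[a,{}_{n+1}h]=[a,h]=g^ah$. For these $n$, identity \eqref{e-hei} gives
\[
[g,{}_n\,aha^{-1}]=(g^ah)^{ga^{-1}}=(hg^a)^{a^{-1}}=aha^{-1}g=[a^{-1},g].
\]
Therefore $[a^{-1},g]\in\RR(g)$.

Now suppose that $a,b\in L$ and $[a^{-1},g]=[b^{-1},g]$. Then
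$aha^{-1}=bhb^{-1}$, so $b=ac$ for some $c\in C_H(g)$. By
Lemma~\ref{l-basic}(a), the element $ca=cbc^{-1}$ also lies in~$L$. Moreover,
\[
[ca,h]=g^{ca}h=g^ah=[a,h].
\]
The map $u\mapsto[u,h]$ is injective on $L$, again by Lemma~\ref{l-basic}(a).
Hence $ca=a$, so that $c=1$ and $b=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-right}]
The identity $[u,\varphi^{-1}]=[u^{\varphi^{-1}},\varphi]^{-1}$ shows that
$[G,\varphi^{-1}]=[G,\varphi]=G$. Theorem~\ref{t-inj} with
$H=G\langle\varphi\rangle$ gives $|\LL(\varphi^{-1})|\leqslant m$. It remains to
apply Theorem~\ref{t-left}, proved in the next section, to~$\varphi^{-1}$.
\end{proof}

If $G=[G,g]$ for an element $g\in G$, the same argument with $H=G$ bounds $|G|$
in terms of the right sink of $g$ in $G$ itself.

\begin{remark}\label{r-inf}
Let $H$ be a possibly infinite group in which $g$ has a finite right Engel
sink~$R$. By \eqref{e-hei}, for each $u\in H$ the sequence $[u,{}_nh]$ takes only
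finitely many values, so it ends in a cycle. Thus the periodic elements of the
map $u\mapsto[u,h]$ form a left Engel sink of $h=g^{-1}$. The proof of
Theorem~\ref{t-inj} applies unchanged and embeds this sink in~$R$.
\end{remark}

\section{Left sink}\label{s-left}

The following lemma bounds the factor that is removed at each step of the
induction.

\begin{lemma}\label{l-factor}
Let $\varphi$ be an automorphism of a characteristically simple group~$V$. If
$|\varphi|$, $|C_V(\varphi)|$ and $|\LL_V(\varphi)|$ are all at most $k$, then
$|V|$ is $k$-bounded.
\end{lemma}

\begin{proof}
Suppose that $V$ is a direct product of non-abelian simple groups. The
centralizer of $\varphi$ in $V\langle\varphi\rangle$ has order at most $k^2$. By
Theorem~\ref{t-har}, the group $V\langle\varphi\rangle$ has a soluble normal
subgroup of $k$-bounded index. This subgroup meets $V$ trivially, so $|V|$ is
$k$-bounded.

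Otherwise $V$ is a vector space over some $\mathbb F_p$, and $T=\varphi-1$ is
linear with kernel $C_V(\varphi)$. Since $(T+1)^{|\varphi|}=1$, the minimal
polynomial of $T$ has degree at most~$k$. Hence $T$ is invertible on $T^k(V)$, so
that $T^k(V)\subseteq\LL_V(\varphi)$. Therefore
$|V|\leqslant|\ker T|^k\,|T^k(V)|\leqslant k^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-left}]
Put $L=\LL(\varphi)$ and $Z=Z(G)$. By Theorem~\ref{t-gt} we have
$G=\langle L\rangle$. We argue by induction on $m$; if $m=1$, then $G=1$.
Lemma~\ref{l-basic}(b),(d) gives $|G/G'|\leqslant m$. By Theorem~\ref{t-schur} it
is therefore enough to bound $|G/Z|$, and we may assume that $G\ne Z$.

The group $A=C_{\Aut G}(\varphi)$ permutes $L$ by Lemma~\ref{l-basic}(a), and it
does so faithfully because $L$ generates~$G$. Thus $|A|\leqslant m!$. Identify
$G/Z$ with the group of inner automorphisms, on which $\varphi$ acts by
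conjugation. Then $A$ contains both $\varphi$ and $C_{G/Z}(\varphi)$.

Let $V=N/Z$ be minimal among the nontrivial normal $\varphi$-invariant subgroups
of $G/Z$. Then $V$ is characteristically simple. We have just seen that
$|\varphi|$ and $|C_V(\varphi)|$ are at most $m!$, and
$|\LL_V(\varphi)|\leqslant m$ by Lemma~\ref{l-basic}(b). Hence $|V|$ is
$m$-bounded by Lemma~\ref{l-factor}.

We claim that two distinct elements of $L$ have the same image in $G/N$. If
$C_V(\varphi)=1$, then by Lemma~\ref{l-basic}(b),(c) the image of $L$ in $G/Z$
contains~$V$. So $L$ contains some $a\in N\setminus Z$, and we take $1$ and~$a$.
If $C_V(\varphi)\ne1$, choose $c\in N\setminus Z$ with $cZ\in C_V(\varphi)$.
Conjugation by $c$ is a nontrivial element of $A$, so it sends some $a\in L$ to a
different element $a^c\in L$. Since $a^c=a[a,c]\in aN$, the claim follows.

By the claim and Lemma~\ref{l-basic}(b) we have
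$|\LL_{G/N}(\varphi)|\leqslant m-1$. As $[G/N,\varphi]=G/N$, the order of $G/N$
is $m$-bounded by induction. Hence so is $|G/Z|=|G/N|\,|V|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-all}]
Let $K$ be a $\varphi$-invariant subgroup with $[K,\varphi]=K$, so that also
$[K,\varphi^{-1}]=K$. By Lemma~\ref{l-basic}(b) and Theorem~\ref{t-inj}, one of
the sinks $\LL_K(\varphi)$ and $\LL_K(\varphi^{-1})$ has at most $m$ elements. So
$|K|$ is $m$-bounded by Theorem~\ref{t-left}. This applies to
$K=\langle\LL(\varphi)\rangle$, because $T$ maps $\LL(\varphi)$ onto itself. If
$(|G|,|\varphi|)=1$, it also applies to $K=[G,\varphi]$, by the standard equality
$[[G,\varphi],\varphi]=[G,\varphi]$ for coprime action.
\end{proof}

\end{document}
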